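# Fenchel–Nielsen coordinates and the Goldman bracket for all split real groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global Darboux coordinates of Fenchel–Nielsen type on the higher Teichmüller spaces of every split real simple group. The surface may be closed or may have holes and bordered cusps. In particular, every Hitchin component is symplectomorphic to a standard symplectic vector space. For an arbitrary real semisimple group, we give explicit twist functions that Poisson commute and are conjugate to lengths.

## 1. Introduction

A *surface* is a compact connected oriented surface $S$ with $n\ge0$ marked boundary points, called *cusps*, such that $2\chi(S)<n$. A boundary circle without cusps is a *hole*.

A *cut system* $\mathcal C$ is a set of disjoint simple closed curves that are non-contractible, pairwise non-isotopic, and not isotopic to holes. We orient the curves, and require $\mathcal C\neq\emptyset$ if $S$ is closed. Removing open annuli around the curves leaves the *pieces*. The cut system is a *pants decomposition* if every piece is a pair of pants without cusps or a *crown*, that is, an annulus with cusps on exactly one boundary circle.

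### Previous results

Wolpert [Wo] proved that Fenchel–Nielsen coordinates are Darboux coordinates on Teichmüller space. Chekhov [Ch, Theorem 3.5] derived the commutativity of the twists from the Goldman bracket, using the normalisation of Nekrasov–Rosly–Shatashvili [NRS]. He also stated the extension to cusps [Ch, Theorem 4.3], omitting the proof. These results concern $\mathrm{PGL}_2(\mathbb R)$.

The strongest higher-rank results I know are the following.

- Kim [Ki] and Choi–Jung–Kim [CJK] constructed Darboux coordinates for $\mathrm{PGL}_3(\mathbb R)$.
- Sun–Wienhard–Zhang [SWZ] and Sun–Zhang [SZ] constructed global Darboux coordinates of Fenchel–Nielsen type for closed surfaces and $\mathrm{PGL}_m(\mathbb R)$. Bonahon–Sözen–Zeybek [BSZ] computed the symplectic form in the coordinates of any maximal lamination, again for $\mathrm{PGL}_m(\mathbb R)$.
- Goncharov–Shen [GS], extending Fock–Goncharov [FG], constructed cluster Poisson coordinates for all split groups. These require holes or cusps, and they are attached to ideal triangulations rather than to closed curves.
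- Bridgeman–Labourie [BL] computed brackets of length and correlation functions of Anosov representations. They found commuting families of lengths and triangle functions.

### New results

Let $G$ be the group of real points of a split simple adjoint group of rank $r$, with $N$ positive roots. Let $\mathfrak a$ be a Cartan subspace and $\mathfrak a_+$ its open Weyl chamber. For an $\mathfrak a$-valued function $f$, write $f^\lambda=\langle\lambda,f\rangle$.

Let $\mathcal T_G(S)$ be the Hitchin component if $S$ is closed. Otherwise let it be the Fock–Goncharov space of positive framed local systems (see §5). Let $\ell_c\in\mathfrak a_+$ be the Jordan projection of the holonomy along $c$.

**Theorem 1.** *For every such $G$, every surface $S$ and every cut system $\mathcal C$, there is a real-analytic diffeomorphism*
$$(\ell,\tau,p,q,z):\mathcal T_G(S)\longrightarrow \mathfrak a_+^{\mathcal C}\times\mathfrak a^{\mathcal C}\times\mathbb R^d\times\mathbb R^d\times\mathbb R^k$$
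*for which the only nonzero Goldman brackets between coordinates are*
$$\{\ell_c^\lambda,\tau_c^\mu\}=\langle\lambda,\mu\rangle,\qquad \{p_i,q_i\}=1 .$$
*Moreover:*

1. *Each $p_i,q_i,z_j$ depends only on the restriction to one piece. Each $\tau_c$ depends only on the pieces adjacent to $c$ and their gluing along $c$.*
2. *The Dehn twist about $c$ adds $\pm\ell_c$ to $\tau_c$ and fixes the other coordinates.*
3. *If $S$ has no cusps, the $z_j$ are the components of the lengths of the holes.*

Let $\eta\in\mathfrak a$ be the vector on which every simple root equals $1$.

**Corollary 2.** *Let $S$ be closed of genus $g$ and let $\mathcal C$ be a pants decomposition. Then Goldman's form is*
$$\omega=\sum_c\langle d\ell_c\wedge d\tau_c\rangle+\sum_i dp_i\wedge dq_i,$$
*with $N-r$ pairs $(p_i,q_i)$ for each pair of pants. The coordinates can be normalised so that the Fuchsian locus is given by*
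$$\ell_c=l_c\,\eta,\qquad \tau_c=t_c\,\eta,\qquad p=q=0,$$
*where $(l_c,t_c)$ are classical Fenchel–Nielsen coordinates. There is an analytic symplectomorphism from $\mathcal T_G(S)$ onto the standard $\mathbb R^{(2g-2)\dim G}$ that takes the Fuchsian locus onto a linear subspace.*

The length–twist relations need neither splitness nor positivity. The terms in the next statement are defined in §2.

**Theorem 3.** *Let $G$ be any real semisimple algebraic group, and let $P=MAU$ be a proper parabolic subgroup conjugate to its opposite. Let $\mathcal C$ be a pants decomposition of any surface. Let $\lambda,\mu\in\operatorname{Lie}A$ be fixed by the opposition involution. Then the twists defined by formula (6) satisfy*
$$\{\ell_c^\lambda,\ell_e^\mu\}=0,\qquad \{\ell_c^\lambda,\tau_e^\mu\}=\delta_{ce}\langle\lambda,\mu\rangle,\qquad \{\tau_c^\lambda,\tau_e^\mu\}=0$$
*at all smooth points of their domain. For closed $S$, the domain contains all $P$-Anosov representations.*

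To my knowledge, Theorem 1 and Corollary 2 are new for all types other than $A$, and Theorem 1 is also new for $\mathrm{PGL}_m(\mathbb R)$, $m\ge3$, when $S$ has cusps. For non-closed $S$, the new point is that the coordinates include the lengths and twists of $\mathcal C$. Theorem 3 also covers non-split groups, for example maximal representations, although it does not give a complete coordinate system there. For $\mathrm{PGL}_2(\mathbb R)$ it yields both theorems of Chekhov (§4).

The proof reduces every bracket to a computation in single triangles. Everything that happens near a closed curve takes place in a subalgebra on which the Killing form has an abelian quotient, and it contributes only constants.

## 2. Lengths and twists

In §§2–3, $G$ is the group of real points of a connected semisimple algebraic group. The form $\langle\,,\rangle$ is a positive multiple of the Killing form, and $P=MAU$ is the Langlands decomposition of a parabolic subgroup as in Theorem 3.

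### 2.1. Decorated flags

Choose $\dot w_\circ$ in the maximal compact subgroup conjugating $P$ to its opposite. The *opposition involution* $a^*=-\operatorname{Ad}(\dot w_\circ)a$ is an orthogonal involution of $\mathfrak a$. Write $a=a^{\rm ev}+a^{\rm odd}$ for the decomposition into its $+1$ and $-1$ eigenspaces.

A *flag* is a point of $\mathcal F=G/P$, and a *decorated flag* is a point of $G/MU$. The decorations of a flag form an affine space over $\mathfrak a$, with $gMU+a=ge^aMU$.

A pair of decorated flags is *transverse* if it has the form $(gMU+a,\ g\dot w_\circ MU+b)$. For such a pair put $h=a+b^*$. The element $g$ is unique up to $MA$, and $h$ does not depend on it. We have
$$h(\tilde E+a,\tilde F+b)=h(\tilde E,\tilde F)+a+b^*,\qquad h(\tilde F,\tilde E)=h(\tilde E,\tilde F)^*.\tag{1}$$

For $F=gP$, let $\mathfrak u_F\subset\mathfrak r_F\subset\mathfrak p_F$ be the conjugates by $g$ of $\mathfrak u\subset\mathfrak a+\mathfrak u\subset\mathfrak p$. Since $P$ acts trivially on $(\mathfrak a+\mathfrak u)/\mathfrak u$, each $X\in\mathfrak r_F$ has a well-defined *class* $[X]\in\mathfrak a$, and
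$$\langle X,Y\rangle=\langle[X],[Y]\rangle\qquad(X,Y\in\mathfrak r_F).\tag{2}$$

A $G$-invariant function $f$ of decorated flags $\tilde F_1,\dots,\tilde F_k$ is *homogeneous* if adding $a_i$ to $\tilde F_i$ changes it by $\sum\langle\operatorname{wt}_if,a_i\rangle$, for constant *weights* $\operatorname{wt}_if\in\mathfrak a$. If $\tilde F_i$ moves with velocity $Z_i\in\mathfrak g$, then
$$\dot f=\sum\langle X_i,Z_i\rangle,\qquad X_i\in\mathfrak r_{F_i},\qquad [X_i]=\operatorname{wt}_if,\qquad\sum X_i=0.\tag{3}$$
Indeed, $\mathfrak r_F$ is the orthogonal complement of the Lie algebra of the stabiliser of $\tilde F$, and the last identity expresses invariance.

For homogeneous functions $f,g$ of three flags, with gradients $(X_i)$ and $(Y_i)$, put
$$\Pi(f,g)=\tfrac12\big(\langle X_i,Y_{i+1}\rangle-\langle X_{i+1},Y_i\rangle\big).$$
By (3), this is independent of $i\in\mathbb Z/3$.

Write $h_{ij}=h(\tilde F_i,\tilde F_j)$. The gradient of $h^\lambda_{i,i+1}$ has $X_{i+1}=-X_i$, with $[X_i]=\lambda$ and $[X_{i+1}]=\lambda^*$. Hence (2) gives
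$$\Pi(h^\lambda_{i,i+1},g)=\tfrac12\big(\langle\lambda,\operatorname{wt}_ig\rangle-\langle\lambda^*,\operatorname{wt}_{i+1}g\rangle\big).\tag{4}$$

Define
$$\sigma_i=\tfrac12\,(h_{i-1,i}+h_{i,i+1}-h_{i+1,i+2})^{\rm ev}.$$
A change of decorations adds $a_i^{\rm ev}$ to $\sigma_i$. For even $\lambda$, formula (4) gives
$$\Pi(\sigma_i^\lambda,g)=\tfrac12\langle\lambda,\operatorname{wt}_{i-1}g-\operatorname{wt}_{i+1}g\rangle.\tag{5}$$

### 2.2. The Goldman bracket

Let $\partial_0S$ be the union of the holes and of small intervals around the cusps. A *framed local system* is a flat $G$-bundle with a parallel flag along each component of $\partial_0S$.

A first-order deformation is a 1-cocycle with values in the flat adjoint bundle that is $\mathfrak p_F$-valued along $\partial_0S$. It is taken modulo coboundaries of 0-cochains satisfying the same condition. Since $\mathfrak p_F^\perp=\mathfrak u_F$, covectors are classes of *relative cycles*. These are 1-chains with coefficients in the adjoint bundle whose boundary lies on $\partial_0S$ and has coefficients in $\mathfrak u_F$.

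The *Goldman bracket* $\{f,g\}$ is the intersection number of relative cycles representing $df$ and $dg$, with coefficients paired by $\langle\,,\rangle$. The order of the endpoints along $\partial_0S$ is irrelevant, because $\mathfrak u_F$ is isotropic.

For closed $S$, this is the Poisson bracket of Goldman's symplectic form [Go1, Go2]. In general it is the usual extension to framed local systems. For $\mathrm{PGL}_2(\mathbb R)$ it is, up to a constant factor, the bracket used in [Ch] on decoration-independent functions.

### 2.3. The functions

Each $c\in\mathcal C$ gives two boundary circles of pieces, its *sides*: $c'$ on the left and $c''$ on the right. Orient the boundary of each piece so that the piece lies on its left.

Choose an ideal triangulation of each piece, with vertices at its holes, sides and cusps. Draw it as a decomposition into hexagons. Each hexagon is bounded by three arcs of the triangulation and three *corners*, which lie on holes, sides or cusp intervals. Number the corners of each hexagon counterclockwise.

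A *segment* is the oriented path, within a hole, side or cusp interval, from the midpoint of a corner to the midpoint of the next one. For each side $b$, choose a corner $\kappa_b$ on $b$. For each $c$, choose a *bridge*, an arc across the removed annulus joining the midpoints of $\kappa_{c'}$ and $\kappa_{c''}$.

An element of $G$ is *proximal* if it is conjugate to some $me^a\in MA$ all of whose eigenvalues on $\mathfrak u$ have modulus greater than $1$. It then has transverse attracting and repelling flags, which depend analytically on it.

Let $\mathcal U$ be the set of framed local systems satisfying two conditions:

- The holonomy along each curve of $\mathcal C$ is proximal. We then frame each side by the attracting flag of its holonomy.
- The flags at the two ends of each arc of the triangulations are transverse.

For closed $S$, the set $\mathcal U$ contains the $P$-Anosov representations, since their limit maps are transverse and dynamics preserving.

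Choose a decoration of the flag at every corner. By parallel transport we obtain:

- a triple of decorated flags for each hexagon;
- for each segment $s$, the difference $d_s\in\mathfrak a$, final decoration minus initial decoration;
- for each $c$, the vector $h_c=h(\tilde F_{\kappa_{c'}},\tilde F_{\kappa_{c''}})$, computed along the bridge.

The *length* of a side or hole $b$ is $\ell_b=\sum_{s\subset b}d_s$. If the holonomy along $c$ is conjugate to $me^a$ as above, then $\ell_{c'}=a$ and $\ell_{c''}=a^*$. Put $\ell_c=\ell_{c'}$. Write $\sigma_b$ for the function $\sigma_i$ at the corner $\kappa_b$.

Now let $\mathcal C$ be a pants decomposition. Divide each pair of pants into two hexagons by its three seams, and choose all its corners $\kappa_b$ in the same hexagon. Let $b^+$ and $b^-$ be the boundary circles following and preceding $b$ around that hexagon. Define
$$\tau_c=(h_c-s_{c'}-s_{c''})^{\rm ev},\qquad 
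s_b=\begin{cases}\sigma_b-\frac14(\ell_{b^+}-\ell_{b^-})&\text{on a pair of pants},\\ \sigma_b&\text{on a crown}.\end{cases}\tag{6}$$
By (1), $\tau_c$ does not depend on the decorations, so it is a function on $\mathcal U$.

## 3. Localising the bracket

Let $\mathcal C$ be any cut system. Consider an expression
$$f=\sum_tf_t+\sum_sd_s^{\lambda_s}+\sum_ch_c^{\beta_c},$$
where $f_t$ is a homogeneous function of the triple of the hexagon $t$, and $\lambda_s,\beta_c\in\mathfrak a$ are constants. Attach four vectors to each corner $\kappa$ of each hexagon $t$:

- $x_1=\lambda_s$, where $s$ is the segment leaving $\kappa$;
- $x_2=-\operatorname{wt}_\kappa f_t$;
- $x_3=-\lambda_s$, where $s$ is the segment arriving at $\kappa$;
- $x_4=-\beta_c$ if $\kappa=\kappa_{c'}$, and $x_4=-\beta_c^*$ if $\kappa=\kappa_{c''}$.

Missing terms are zero. The expression $f$ is independent of the decorations exactly when $x_1+x_2+x_3+x_4=0$ at every corner. We then call it *admissible*. Lengths and twists are admissible.

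**Proposition 4.** *Let $f,g$ be admissible, with corner vectors $x_i,y_i$. Then*
$$\{f,g\}=\sum_t\Pi(f_t,g_t)+\sum_\kappa I_\kappa,\qquad I_\kappa=\tfrac12\sum_{i<j}\big(\langle x_i,y_j\rangle-\langle x_j,y_i\rangle\big).\tag{7}$$
*In particular, the corner terms $I_\kappa$ are constants.*

*Proof.* Form a graph in $S$ from the segments, the bridges, and one tripod in each hexagon joining its centre to its three corners.

Take a path in $\mathcal U$, with decorations, and trivialise the flat bundles on the universal cover. Choose frames equivariantly at the vertices, adapted to the decorated flags at the corners. If $Z_v$ is the velocity of the frame at $v$, the deformation cocycle is $\theta([v,v'])=Z_{v'}-Z_v$.

By (3), the derivative of $f_t$ is the pairing of $\theta$ with the tripod whose legs, oriented towards the corners, carry the gradients $X_i$. In the same way, $h_c^{\beta_c}$ is represented by the bridge, with a coefficient lying in $\mathfrak r_F$ for both end flags $F$.

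On a segment $s$ we have $\theta(s)\in\mathfrak p_F$, and $\dot d_s$ is its $\mathfrak a$-component. So $d_s^{\lambda_s}$ is represented by $s$ with any coefficient in $\mathfrak r_F$ of class $\lambda_s$.

Let $\zeta$ be the sum of these chains. At a corner, the outgoing coefficients of $\zeta$ lie in $\mathfrak r_F$. In counterclockwise order, their classes are $x_1,\dots,x_4$. By admissibility, $\partial\zeta$ has coefficients in $\mathfrak u_F$.

On a side $b$, the holonomy has no eigenvalue $1$ on $\mathfrak u_F$, so $H_0(b;\mathfrak u_F)=0$. We can therefore cancel the part of $\partial\zeta$ on $b$ by adding a $\mathfrak u_F$-valued chain on $b$. This changes neither the classes nor the pairing with $\theta$, since $\mathfrak u_F\perp\mathfrak p_F$. The result is a relative cycle representing $df$.

Push the graph slightly off $\partial_0S$, and join each corner there to $\partial_0S$ by a short tail. The tails carry coefficients in $\mathfrak u_F$. Represent $dg$ in the same way.

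Displace the second cycle sideways along each edge. The two cycles then meet only in small discs around the vertices. At a vertex with outgoing coefficients $X_i,Y_i$ in counterclockwise order, their intersection number is
$$\tfrac12\sum_{i<j}\big(\langle X_i,Y_j\rangle-\langle X_j,Y_i\rangle\big)+\tfrac12\sum_i\pm\langle X_i,Y_i\rangle .$$
By bilinearity, it suffices to check this for two chords of a disc. The signs record the direction of displacement. The terms of the last sum cancel between the two ends of an edge, and they vanish on tails. This is the usual ribbon-graph computation; compare [FR].

At the centre of a hexagon, the first sum equals $\Pi(f_t,g_t)$. At a corner, it equals $I_\kappa$ by (2). ∎

**Corollary 5.** *If $g$ is admissible with bridge coefficients $\beta_c$, then $\{\ell_c^\mu,g\}=\langle\mu,\beta_c\rangle$. Lengths of holes commute with $g$.*

*Proof.* The function $\ell_b^\mu$ has no hexagon terms, and its corner vectors along $b$ are $(\mu,0,-\mu,0)$. Thus $I_\kappa=\frac12\langle\mu,y_2-y_4\rangle$. The sum of $y_1+y_3$ around $b$ is zero, and hence so is the sum of $y_2+y_4$. The bracket is therefore $-\sum_{\kappa\subset b}\langle\mu,y_4\rangle$. ∎

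**Proof of Theorem 3.** The first two relations follow from Corollary 5.

Put $\tau_c^0=h_c^{\rm ev}-\sigma_{c'}-\sigma_{c''}$. The corner vectors of its components have the form $(0,x,0,-x)$. So all corner terms vanish in a bracket of two such components.

For sides $b,d$, let $\epsilon_{bd}$ be $1$ if $d=b^+$, $-1$ if $d=b^-$, and $0$ otherwise. Let $\epsilon_{ce}$ be the sum of $\epsilon_{bd}$ over the sides $b$ of $c$ and $d$ of $e$. This matrix is antisymmetric, and (5) and (7) give
$$\{(\tau_c^0)^\lambda,(\tau_e^0)^\mu\}=-\tfrac12\epsilon_{ce}\langle\lambda,\mu\rangle .$$

Up to lengths of holes, $\tau_c=\tau_c^0+\frac14\sum_e\epsilon_{ce}\ell_e^{\rm ev}$. By Corollary 5,
$$\{\tau_c^\lambda,\tau_e^\mu\}=\big(-\tfrac12\epsilon_{ce}+\tfrac14\epsilon_{ce}-\tfrac14\epsilon_{ec}\big)\langle\lambda,\mu\rangle=0.\qquad∎$$

## 4. Comparison with the classical twist

Let $G=\mathrm{PGL}_2(\mathbb R)$, and identify $\mathfrak a$ with $\mathbb R$ by translation length. Decorated flags are horocycles, and $h$ is the signed distance between them. The number $e^{-\sigma_i}$ is the length of the horocyclic arc across the ideal triangle at its $i$th vertex.

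Take a hyperbolic structure with geodesic holes, framed by attracting fixed points.

In a pair of pants, lift boundary $1$ to the upward imaginary axis, with the seams to boundaries $2$ and $3$ starting at heights $e^{\ell_1/4}$ and $e^{-\ell_1/4}$. Decorate $\infty$ by the horocycle at height $1$. Put
$$u_0=\tfrac14(\ell_1+\ell_2+\ell_3),\qquad u_i=u_0-\tfrac12\ell_i,\qquad C_j=\cosh u_j .$$

By the right-angled hexagon formula, the seam lengths satisfy $\tanh^2(d_{12}/2)=C_1C_2/(C_0C_3)$, and symmetrically. The other two vertices of the ideal triangle are $-e^{\ell_1/4}\tanh(d_{12}/2)$ and $-e^{-\ell_1/4}\tanh(d_{13}/2)$. Therefore
$$e^{-\sigma_1}=\sqrt{\frac{C_1}{C_0C_2C_3}}\,\big(e^{\ell_1/4}C_2-e^{-\ell_1/4}C_3\big)=\sqrt{\frac{C_1}{C_0C_2C_3}}\;e^{(\ell_3-\ell_2)/4}\sinh\frac{\ell_1}2 .$$

The linear term in (6) cancels the exponential factor. We obtain $s_1=-\phi_1$, where
$$\phi_1=\log\sinh\frac{\ell_1}2+\frac12\log\frac{C_1}{C_0C_2C_3}.$$
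With $\phi_2,\phi_3$ defined symmetrically, the form
$$\sum_{i=1}^3\phi_i\,d\ell_i=\sum_{i=1}^3\log\sinh\frac{\ell_i}2\,d\ell_i-2\sum_{j=0}^3\log\cosh u_j\,du_j$$
is exact.

In a crown, choose a triangulation with exactly one arc ending on the side $b$. The triangle at $b$ is $(\infty,-e^{\ell_b/2},-e^{-\ell_b/2})$. The horocycle at height $1$ gives $s_b=-\phi_b$, with $\phi_b=\log(2\sinh(\ell_b/2))$.

With these decorations, $t_c:=h_c$ is the signed distance along $c$ between the midpoints of the two chosen corners. Up to sign and a constant multiple of $\ell_c$, it is the distance between the feet of the seams, or of the perpendiculars from the chosen cusps. This is the classical twist, and up to normalisation it is the canonical twist of [Ch].

We have shown that
$$\tau_c=t_c+\partial\Phi/\partial\ell_c\tag{8}$$
for a function $\Phi$ of the lengths. The Hessian of $\Phi$ is symmetric, so Theorem 3 gives $\{t_c,t_e\}=0$. This proves [Ch, Theorems 3.5 and 4.3].

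## 5. Split groups: triangles and pieces

From now on $G$ is split, simple and adjoint, and $P=B$ is a Borel subgroup. Then $M\cong\{\pm1\}^r$, and $\dot w_\circ$ represents the longest Weyl group element $w_\circ$. We also write $B,B^-$ for the two standard flags.

### 5.1. Facts about positivity

We use the following results of Lusztig [Lu] on the totally positive semigroups $U_{>0}\subset U$ and $U^-_{>0}\subset U^-$.

**(L1)** The semigroup $U_{>0}$ is open in $U$ and normalised by $A$, and $\overline{U_{>0}}\,U_{>0}\subset U_{>0}$. Its conjugates by distinct elements of $M$ are disjoint. Also $U_{>0}^{-1}=m_0U_{>0}m_0$, where every simple root equals $-1$ on $m_0\in M$. The same holds for $U^-_{>0}$. Finally, $U_{>0}\cdot B^-=U^-_{>0}\cdot B$; call this set of flags $D$.

**(L2)** Every element of $U^-_{>0}U_{>0}A$ is proximal, with attracting flag in $D$.

We also use the Chamber Ansatz of Berenstein, Fomin and Zelevinsky [BZ1, FZ].

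**(CA)** Let $v_0,\dots,v_N$ be the initial subwords of a reduced word for $w_\circ$. There are $N+r$ distinct generalised minors $\Delta_{v_k\omega_i,\omega_i}$, where the $\omega_i$ are the fundamental weights. They define an analytic diffeomorphism $U^-_{>0}A\to\mathbb R_{>0}^{N+r}$.

A tuple of at least three flags is *positive* if it is $G$-equivalent to $(B,u_1B^-,\dots,u_kB^-)$ with all $u_i^{-1}u_{i+1}\in U_{>0}$. Positivity is preserved by dihedral permutations and by passing to subtuples [FG]. A positive triple has trivial stabiliser, since $G$ is adjoint.

The *diamonds* of the pair $(gB,gB^-)$ are the disjoint sets $gmD$ for $m\in M$. The diamonds $gmD$ and $gmm_0D$ are *opposite*. Taking $(E,F)=(B,B^-)$, the definition and (L1) give the following rule.

**(G)** Suppose $(E,E_1,\dots,E_k,F)$ and $(F,F_1,\dots,F_l,E)$ are positive. Then the $E_i$ lie in one diamond of $(E,F)$, and so do the $F_j$. The tuple $(E,E_1,\dots,E_k,F,F_1,\dots,F_l)$ is positive if and only if these two diamonds are opposite.

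Fix an auxiliary hyperbolic metric on $S$ in which the holes are punctures and the cusps are ideal vertices. Let $\Lambda_0\subset\partial\mathbb H^2$ be the set of their lifts. A framed local system is a representation $\rho$ together with an equivariant map $\xi:\Lambda_0\to\mathcal F$. A map is *positive* if it takes cyclically ordered tuples to positive tuples.

For non-closed $S$, the space $\mathcal T_G(S)$ consists of the conjugacy classes of pairs $(\rho,\xi)$ with $\xi$ positive. For closed $S$, it is the connected component of $\operatorname{Hom}(\pi_1S,G)/G$ containing the *Fuchsian* representations. These are hyperbolic holonomies composed with the principal homomorphism $\iota:\mathrm{PGL}_2(\mathbb R)\to G$.

We need one fact about closed surfaces [FG, GLW].

**(H)** A Hitchin representation $\rho$ has a positive equivariant map $\xi:\partial\mathbb H^2\to\mathcal F$. For $\gamma\ne1$, the element $\rho(\gamma)$ is proximal with attracting flag $\xi(\gamma^+)$.

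### 5.2. The triangle

Fix a reduced word for $w_\circ$, with initial subwords $1=w_0,w_1,\dots,w_N=w_\circ$. Every reduced word extends to one for $w_\circ$, so we may assume that $w_r$ is a Coxeter element.

For a positive decorated triple, choose $g$ with $\tilde F_2=gMU$ and $F_3=gB^-$. It is unique up to $M$. Define
$$\delta_k=h(g\dot w_kMU,\tilde F_1),\qquad 0\le k\le N .$$
A change of decorations adds $w_k^{-1}a_2+a_1^*$ to $\delta_k$.

Let $\mathcal E$ be the span of the components of $h_{23},\delta_0,\dots,\delta_N$. It contains the components of every $h_{ij}$, because $h_{21}=\delta_0$ and $h_{31}=\delta_N+h_{23}^*$.

**Lemma 6.** *The $\delta_k$ are defined on all positive decorated triples. A basis of $\mathcal E$ identifies the space of such triples modulo $G$ analytically with $\mathbb R^{N+2r}$. The pairing $\Pi$ is constant on $\mathcal E$. It is given by (4) and by*
$$\Pi(\delta_k^\lambda,\delta_l^\mu)=\tfrac12\big(\langle\lambda,\mu\rangle-\langle w_k\lambda,w_l\mu\rangle\big)\qquad(k\le l).\tag{9}$$

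Formula (9) is a classical form of the quasi-commutation of flag minors [BZ2]. We give a direct proof.

*Proof.* Each triple has a unique representative with $\tilde F_2=MU$, $F_3=B^-$ and $F_1\in D$. Then $\tilde F_1=xMU$ for a unique $x\in U^-_{>0}A$, and $h_{23}$ records the decoration of $F_3$. By the definition of generalised minors,
$$\omega_i(\delta_k^*)=\log\Delta_{w_kw_\circ\omega_i,\omega_i}(x).$$
The elements $w_kw_\circ$, in reverse order, are the initial subwords of a reduced word for $w_\circ$. The first two assertions now follow from (CA).

Decompose vectors as $X=X^-+X^0+X^+$ along $\mathfrak u^-\oplus\mathfrak a\oplus\mathfrak u$. If the decorated flags move with velocities $Z_i$, the frame $g=1$ moves with velocity $Z=Z_2^-+Z_2^0+Z_3^+$.

By (3), the derivative of $\delta_k^\lambda$ is $\langle X,Z-Z_1\rangle$. Here $X\in w_k\lambda+w_k\mathfrak u$, and $-X$ lies in $\mathfrak r_{F_1}$ with class $\lambda^*$. The gradient is therefore
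$$(X_1,X_2,X_3)=(-X,\ X^0+X^+,\ X^-).$$
Define $Y$ in the same way for $\delta_l^\mu$. Computing $\Pi$ with $i=2$ gives
$$2\Pi=\langle X^+,Y^-\rangle-\langle X^-,Y^+\rangle .$$

Inversion sets increase along a reduced word, so $\mathfrak u^-\cap w_k\mathfrak u\subset w_l\mathfrak u$. Both $X^-$ and $Y^+$ thus lie in the isotropic space $w_l\mathfrak u$, and $\langle X^-,Y^+\rangle=0$. Hence
$$2\Pi=\langle X,Y\rangle-\langle X^0,Y^0\rangle.$$
The first term is $\langle\lambda,\mu\rangle$, by (2) at $F_1$. The second is $\langle w_k\lambda,w_l\mu\rangle$. ∎

A Coxeter element has no eigenvalue $1$. So we can define
$$\psi_2=(1-w_r^{-1})^{-1}(\delta_0-\delta_r),\qquad\psi_1=h_{12}-\psi_2^*,\qquad\psi_3=h_{32}-\psi_2^* .$$
A change of decorations adds $a_i$ to $\psi_i$. It therefore also adds $a_i$ to $\bar\sigma_i:=\sigma_i+\psi_i^{\rm odd}$.

For any cut system, define the full $\mathfrak a$-valued *preliminary twist*
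$$\tau_c^0=h_c-\bar\sigma_{c'}-\bar\sigma_{c''}^{\,*}.\tag{10}$$
Its components are admissible, with hexagon terms in $\mathcal E$. Its even part is the function called $\tau_c^0$ in §3.

### 5.3. A piece

Regard the sides of a piece $Q$ as holes of $Q$. Let $V_Q$ be the space of admissible functions on $\mathcal T_G(Q)$ built from segment terms and from hexagon terms in $\mathcal E$.

**Lemma 7.** *Evaluation is an analytic diffeomorphism $\mathcal T_G(Q)\to V_Q^*$.*

*Proof.* By (G) and induction over lifted triangles, a positive framed local system amounts to the following data:

- a positive triple for each hexagon;
- for each interior arc, a gluing that matches the two end flags and puts the two remaining flags in opposite diamonds.

The gluings along an arc form a torsor under $A$. Once decorations are chosen, the function $d_s$ of the segment crossing one chosen end of the arc identifies this torsor with $\mathfrak a$.

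Together with Lemma 6, this identifies the space of decorated positive local systems with a vector space. By (1), the function $d_s$ at the other end of an arc is a linear combination of the chosen one and of the two functions $h_{ij}$ along the arc. So the linear functions on this vector space are exactly the sums of segment terms and hexagon terms in $\mathcal E$.

Changes of decoration act freely, by translations depending linearly on the parameters. The quotient $\mathcal T_G(Q)$ is therefore a vector space whose dual consists of the invariant linear functions. That dual is $V_Q$. ∎

## 6. Cutting and gluing

Let $\mathcal Z\subset\prod_Q\mathcal T_G(Q)$ be defined by the conditions $\ell_{c'}=\ell_{c''}^*\in\mathfrak a_+$ for all $c$. It is convex, by Lemma 7.

The next statement is a version of Fock and Goncharov's gluing theorem [FG, §7]. We include a proof that covers cusps.

**Proposition 8.** *We have $\mathcal T_G(S)\subset\mathcal U$. Restriction to the pieces, together with $\tau^0$, is an analytic diffeomorphism $\mathcal T_G(S)\to\mathcal Z\times\mathfrak a^{\mathcal C}$.*

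*Proof.* Let $\Lambda$ consist of $\Lambda_0$ and the endpoints of all lifts of curves of $\mathcal C$. Let $\mathcal T'$ be the set of classes of pairs $(\rho,\xi)$ such that:

- $\xi:\Lambda\to\mathcal F$ is positive and equivariant;
- if $\gamma$ represents a curve of $\mathcal C$, with either orientation, then $\rho(\gamma)$ is proximal with attracting flag $\xi(\gamma^+)$.

*Step 1: $\mathcal T_G(S)\subset\mathcal T'$.* For closed $S$, this is (H).

Otherwise, let $\gamma$ represent a curve of $\mathcal C$ and put $g=\rho(\gamma)$. The curve is not isotopic to a hole, so there are points $a,a'\in\Lambda_0$ on opposite sides of its axis. The tuple $(a,\gamma a,\gamma^2a,\gamma a',a')$ is cyclically ordered, up to reversal.

Normalise so that $\xi(a)=B$, $\xi(a')=B^-$ and $\xi(\gamma a)=vB$ with $v\in U^-_{>0}$. Since $v^{-1}B\in m_0D$, rule (G) for the pair $(\gamma a,a')$ gives $\xi(\gamma a')=vuB^-$ with $u\in U_{>0}$. Since $u^{-1}B^-\in m_0D$, rule (G) for the pair $(\gamma a,\gamma a')$ gives $\xi(\gamma^2a)\in vuD$.

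Thus $(vu)^{-1}g$ fixes $B$ and $B^-$, and it maps $\xi(\gamma a)\in D$ into $D$. It therefore lies in $A$. By (L2), $g$ is proximal, and its attracting flag lies in $g^kD$ for every $k$. Define $\xi(\gamma^+)$ to be this flag.

Given a finite subset of $\Lambda$, enclose each new point $\gamma^+$ between $\gamma^ka$ and $\gamma^ka'$. Take $k$ so large that these intervals are disjoint and contain no other given point. The set $g^kD$ is the diamond of $(\xi(\gamma^ka),\xi(\gamma^ka'))$ containing $\xi(\gamma^{k+1}a)$. So (G) lets us insert the new flags, one at a time, into a positive tuple indexed by $\Lambda_0$. Hence $\xi$ is positive on $\Lambda$.

*Step 2: completing a piece.* Take a point of $\mathcal Z$ and a lift $\tilde Q$ of a piece. We have a positive map $\xi$ on the holes and cusps of $\tilde Q$ and on the forward endpoints of its boundary axes. Extend it to the backward endpoints by the repelling flags. We claim that the extension is positive.

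Let an axis have forward endpoint $x$, backward endpoint $y$, generator $\gamma$ and holonomy $g$. Normalise $(\xi(x),\xi(y))=(B,B^-)$, so that $g\in MA$. Order the other original points $v$ along the arc from $y$ to $x$, and write $\xi(v)=u_vB^-$.

After conjugating by $M$, positivity says that $u_v^{-1}u_{v'}\in U_{>0}$ whenever $v<v'$. As $k\to\infty$, we have $u_{\gamma^{-k}v}=g^{-k}u_vg^k\to1$. Hence every $u_v$ lies in $\overline{U_{>0}}$. By (L1),
$$u_v=u_{\gamma^{-1}v}\cdot\big(u_{\gamma^{-1}v}^{-1}u_v\big)\in U_{>0}.$$

So the flags at $(x,y,v,v')$ form a positive tuple for all $v<v'$. We can take $v$ arbitrarily close to $y$, and then (G) inserts $y$ between $x$ and $v$ in any finite tuple. Doing this for finitely many axes in turn proves the claim.

We also see that $g$ maps a point of $D$ into $D$. Thus $g\in A$, and $g=\exp\ell_b$ for the corresponding side $b$.

*Step 3: $\mathcal T'\to\mathcal Z\times\mathfrak a^{\mathcal C}$ is bijective.* Fix a point of $\mathcal Z$. Along the bridge of $c$, identify the fibres so that the attracting flag of each side matches the repelling flag of the other. By Step 2 and the equation $\ell_{c''}=\ell_{c'}^*$, the two boundary holonomies are then mutually inverse. So every such identification extends over the annulus.

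These identifications form a torsor under $MA$. Those that put the two adjacent lifted pieces in opposite diamonds form a torsor under $A$. By (1) and (10), $\tau_c^0$ identifies the latter torsor with $\mathfrak a$.

Rule (G), applied inductively over the tree of lifted pieces, shows that the glued map on $\Lambda$ is positive exactly for these choices. Positive framed local systems on the pieces have no automorphisms, so the map is bijective.

*Step 4: $\mathcal T'=\mathcal T_G(S)$.* For non-closed $S$, restrict $\xi$ to $\Lambda_0$. For closed $S$, Step 3 presents $\mathcal T'$ as a continuous family of representations parametrised by a convex set. It contains the connected component $\mathcal T_G(S)$, and so equals it.

The map and its inverse are built from the analytic charts of Lemma 7, attracting flags and group operations. Both are therefore analytic. ∎

## 7. Darboux coordinates

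**Proof of Theorem 1.** By Proposition 4 and Lemma 6, all brackets among the elements of the spaces $V_Q$ and the components of $\tau^0$ are constant.

Fix an orthonormal basis of $\mathfrak a$. Write $\ell_\alpha,\tau_\alpha^0$ for the components of all the $\ell_c,\tau_c^0$. By Corollary 5, $\{\ell_\alpha,\tau_\beta^0\}=\delta_{\alpha\beta}$, and each $\ell_\alpha$ commutes with every $V_Q$.

In $V_Q$, choose a complement $W_Q$ to the span of the components of the lengths of the sides of $Q$. The conditions defining $\mathcal Z$ involve only these lengths. Hence
$$\mathcal Z\cong(L\cap\mathfrak a_+^{\mathcal C})\times\prod_QW_Q^*$$
for a linear subspace $L\subset\mathfrak a^{\mathcal C}$. This set is nonempty, since it contains the Fuchsian points. The relation $\{\ell_\alpha,\tau_\beta^0\}=\delta_{\alpha\beta}$ shows that the $d\ell_\alpha$ are independent, so $L=\mathfrak a^{\mathcal C}$. Proposition 8 now gives a diffeomorphism
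$$\mathcal T_G(S)\cong\mathfrak a_+^{\mathcal C}\times\mathfrak a^{\mathcal C}\times\prod_QW_Q^*.$$

Let $K_{\alpha\beta}=\{\tau_\alpha^0,\tau_\beta^0\}$. Define
$$\tau_\alpha=\tau_\alpha^0-\tfrac12\sum_\beta K_{\alpha\beta}\ell_\beta,\qquad 
\hat f=f-\sum_\alpha\{f,\tau_\alpha^0\}\,\ell_\alpha\quad(f\in W_Q).\tag{11}$$
All the coefficients are constants, given by (4), (7) and (9). This linear change of coordinates preserves the image. It gives
$$\{\ell_\alpha,\tau_\beta\}=\delta_{\alpha\beta},\qquad\{\hat f,\ell_\alpha\}=\{\hat f,\tau_\alpha\}=0,$$
$$\{\tau_\alpha,\tau_\beta\}=K_{\alpha\beta}-\tfrac12K_{\alpha\beta}+\tfrac12K_{\beta\alpha}=0 .$$

By (7), functions from different pieces commute. On each space $\hat W_Q=\{\hat f:f\in W_Q\}$, the bracket is a constant alternating form. Bases that put these forms in normal form give the coordinates $p,q,z$.

By (7), the corrections in (11) involve only curves bounding the relevant pieces. This proves assertion 1.

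A Dehn twist about $c$ fixes the restrictions to the pieces and changes the bridge by one turn. It therefore changes $h_c$ by $\pm\ell_c$, which proves assertion 2.

If $S$ is closed, Goldman's form is nondegenerate, so there are no $z_j$. Now let $Q$ be any piece without cusps, and apply the closed case to the double of $Q$, cut along $\partial Q$. By (7), the bracket on $V_Q$ does not depend on the ambient surface. It follows that the components of the boundary lengths of $Q$ form a basis of its radical. Choosing $W_Q$ to contain the lengths of the holes proves assertion 3. ∎

**The even part of the twist.** In the bracket $K$, all corner terms vanish, as in the proof of Theorem 3. Formula (5) then shows that $K$ does not couple even and odd components. So for a pants decomposition, the even part of (11) is the explicit twist (6), up to lengths of holes. When $w_\circ=-1$, there is no odd part.

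**Proof of Corollary 2.** The formula for $\omega$ restates Theorem 1. A pair of pants has two hexagons, three arcs and six corners. The proof of Lemma 7 gives
$$\dim V_Q=2(N+2r)+3r-6r=2N+r,$$
so $\dim W_Q=2(N-r)$.

On the Fuchsian locus, use decorations induced from horocycles by $\iota$. Then $h$ is $\eta$ times the distance between horocycles, and $\eta^*=\eta$. Hence $\ell_c=l_c\eta$, and by (8),
$$\tau_c^{\rm ev}=(t_c+\partial\Phi/\partial l_c)\,\eta.$$

The functions $\psi_i^{\rm odd}$ do not depend on the horocycles, and all ideal triangles are congruent. So $\tau_c^{\rm odd}$ is constant on the Fuchsian locus.

At a Fuchsian point, the cycles constructed in Proposition 4 for $\ell_c^\eta$ and $\tau_c^\eta$ can be taken with coefficients in $\iota(\mathfrak{sl}_2)$. Their Poincaré duals, which are the Hamiltonian vectors, therefore lie in $H^1(S;\iota(\mathfrak{sl}_2))$. This is the tangent space to the Fuchsian locus. These $6g-6$ vectors are independent, so they span it. The functions $p_i,q_i$ commute with $\ell_c^\eta$ and $\tau_c^\eta$, and are therefore constant on the Fuchsian locus.

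Subtract all these constants. Extend $l_c$ to $\mathcal T_G(S)$ by $l_c=\ell_c^\eta/\langle\eta,\eta\rangle>0$, and subtract $(\partial\Phi/\partial l_c)\,\eta$ from $\tau_c$. This correction is the gradient of a function of $\ell$, so it preserves all brackets. We obtain the stated normalisation.

Finally, let $\alpha_i$ be the simple roots and $\omega_i^\vee$ the fundamental coweights. For each $c$, the functions $x_i=\alpha_i(\ell_c)$ and $y_i=\langle\omega_i^\vee,\tau_c\rangle$ are Darboux pairs ranging over $\mathbb R_{>0}\times\mathbb R$. Replace them by $(\log x_i,\ x_iy_i)$, which are Darboux pairs ranging over $\mathbb R^2$. On the Fuchsian locus they equal $(\log l_c,\ \langle\omega_i^\vee,\eta\rangle\,l_ct_c)$, so that locus becomes a linear subspace. ∎
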